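# The sharp doubling constant in restricted two weight testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sawyer proved that, given the $A_2$ condition, the two weight inequality for the maximal function need only be tested on cubes with $\sigma(\Gamma Q)\le D\sigma(Q)$, provided $D$ is large enough. We show that the optimal constant is $D=\Gamma^n$ for every $1<p<\infty$, and that it is attained. We prove the same sharp statement for the Hilbert transform on $L^2$. For maximal functions and fractional integrals we also show that the test cubes can be taken doubling for both measures at once.

## 1. Results

Cubes are sets $Q(x,r)=x+[-r/2,r/2)^n$. The side length of $Q$ is $\ell(Q)$, and $tQ$ is its concentric dilate. Throughout, $\sigma,\omega$ are locally finite positive Borel measures, and
$$\Gamma>1,\qquad 1<p\le q<\infty,\qquad 0\le\alpha<n,\qquad s=n-\alpha .$$
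Put $\langle\mu\rangle_Q=\mu(Q)/|Q|$ and
$$M_\alpha\mu(x)=\sup_{Q\ni x}\frac{|\mu|(Q)}{\ell(Q)^s},\qquad M=M_0,\qquad I_\alpha\mu(x)=\int\frac{d\mu(y)}{|x-y|^s}\quad(\alpha>0),$$
$$A=\sup_Q\frac{\omega(Q)^{1/q}\sigma(Q)^{1/p'}}{\ell(Q)^s}.$$

For an operator $T$, let $N(T)$ be the norm of $f\mapsto T(f\sigma)$ from $L^p(\sigma)$ to $L^q(\omega)$. For a family $\mathcal F$ of cubes, let $\mathfrak T(\mathcal F)$ and $\mathfrak T^*(\mathcal F)$ be the least constants such that, for all $Q\in\mathcal F$,
$$\|1_QT(1_Q\sigma)\|_{L^q(\omega)}\le\mathfrak T(\mathcal F)\sigma(Q)^{1/p},\qquad \|1_QT(1_Q\omega)\|_{L^{p'}(\sigma)}\le\mathfrak T^*(\mathcal F)\omega(Q)^{1/q'}.$$
Finally, set
$$\mathcal Q_\sigma(D)=\{Q:\sigma(\Gamma Q)\le D\sigma(Q)\},\qquad \mathcal P_b=\{Q:\ell(Q)\in b^{\mathbb Z}\}.$$
Implicit constants depend only on $n,p,q,\alpha,\Gamma,D$.

### Previous results

Sawyer [Sa] characterized the boundedness of $M_\alpha$ by testing on all cubes. Answering a question of Hytönen, Li and Sawyer [LS] proved that
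$$N(M)\approx A+\mathfrak T(\mathcal Q_\sigma(D)\cap\mathcal P_2)$$
for $p=q=2$ and a sufficiently large, unspecified $D=D(n,\Gamma)$. Hytönen, Li and Sawyer [HLS] give this theorem and its analogue for $I_\alpha$. They leave the Hilbert transform for future work.

Chen and Lacey [CL] treated $M$ for all $p$ with a larger test family: all $Q$ for which *some* cube $P\supset Q$ has $\ell(P)\ge\Gamma\ell(Q)$ and $\sigma(P)\le D\sigma(Q)$. For $\Gamma=2$ their constant is $D=2^{n(p+1)/(p-1)}$. They also sketch fractional versions with $D$ large. In the closing section of the arXiv version they

- ask for the optimal $D$, and suggest that it has order at least $2^{2n}$ when $\Gamma=p=2$;
- suspect that $D\to1$ as $\Gamma\downarrow1$;
- pose the problem of restricted testing for the Hilbert transform.

These are the strongest earlier results that I know of.

### New results

**Theorem 1.** Let $T=M$ and $1<p=q<\infty$.

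(a) $N(M)\approx A+\mathfrak T(\mathcal Q_\sigma(\Gamma^n)\cap\mathcal P_\Gamma)$.

(b) For every $D>\Gamma^n$, $\ N(M)\approx A+\mathfrak T(\mathcal Q_\sigma(D)\cap\mathcal P_2)$.

(c) For every $D<\Gamma^n$ there are a.e. positive, locally integrable weights $\sigma,\omega$ with $A\le1$ and $N(M)=\infty$, such that $\sigma(P)>D\sigma(Q)$ whenever $P\supset Q$ and $\ell(P)\ge\Gamma\ell(Q)$. In particular, $\mathcal Q_\sigma(D)$ is empty.

Thus $A<\infty$ and testing on $\mathcal Q_\sigma(D)$ characterize boundedness **if and only if $D\ge\Gamma^n$**. It is enough to test on the cubes with $\langle\sigma\rangle_{\Gamma Q}\le\langle\sigma\rangle_Q$.

The optimal constant in Chen and Lacey's formulation is also exactly $\Gamma^n$. It is independent of $p$, it tends to $1$ as $\Gamma\downarrow1$, and it equals $2^n$ for $\Gamma=2$. Part (b) shows that the threshold is unchanged under the convention of [LS] that side lengths are powers of $2$.

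**Theorem 2.** Let $D>\Gamma^{n-\alpha}$ if $p=q$, and let $D>1$ be arbitrary if $p<q$. There is $D'=D'(n,p,q,\alpha,\Gamma,D)$ such that, with
$$\mathcal F=\mathcal Q_\sigma(D)\cap\mathcal Q_\omega(D')\cap\mathcal P_\Gamma,\qquad \mathcal F^*=\mathcal Q_\omega(D)\cap\mathcal Q_\sigma(D')\cap\mathcal P_\Gamma,$$
we have
$$N(M_\alpha)\approx A+\mathfrak T(\mathcal F),\qquad N(I_\alpha)\approx A+\mathfrak T(\mathcal F)+\mathfrak T^*(\mathcal F^*).$$

For the Hilbert transform $H$, take $n=1$ and $p=q=2$. As in [L1], the constants $N,\mathfrak T,\mathfrak T^*$ are suprema over the truncated kernels $1_{\{\varepsilon<|x-y|<\varepsilon'\}}/(x-y)$. Put
$$\mathcal A^2=\sup_I P(\sigma,I)P(\omega,I),\qquad P(\mu,I)=\int\frac{|I|\,d\mu(x)}{|I|^2+\operatorname{dist}(x,I)^2}.$$

**Theorem 3.** If $\sigma$ and $\omega$ have no common point mass, then
$$N(H)\approx\mathcal A+\mathfrak T(\mathcal Q_\sigma(D))+\mathfrak T^*(\mathcal Q_\omega(D))\qquad\text{with }D=\Gamma .$$
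This equivalence fails for every $D<\Gamma$.

I do not decide the endpoint of Theorem 1(b) when $\Gamma$ is not a power of $2$. Nor do I decide whether $\Gamma^{n-\alpha}$ is optimal in Theorem 2 for non-integer $\alpha$. For integer $\alpha$ it cannot be lowered; see Section 5.

## 2. Reduction to a local estimate

The lower bounds for $N$ in Theorems 1 and 2 follow by testing on indicators and, for $I_\alpha$, by duality. We prove the upper bounds.

Write $\theta(Q)=\sigma(Q)/\ell(Q)^s$, so that
$$\theta(Q)\,\omega(Q)^{1/q}\le A\,\sigma(Q)^{1/p}.\tag{1}$$
For a cube $K$, let $\mathcal D(K)$ be the family of its dyadic subcubes, and set
$$\mathbf M_K=\sup_{R\in\mathcal D(K)}\theta(R)1_R,\qquad \mathbf I_K=\sum_{R\in\mathcal D(K)}\theta(R)1_R .$$
The *dual* of a statement is obtained by replacing $(\sigma,\omega,p,q)$ with $(\omega,\sigma,q',p')$. This leaves $A$ unchanged.

**Proposition 4.** If $\|\mathbf M_K\|_{L^q(\omega)}\le B\sigma(3K)^{1/p}$ for all $K\in\mathcal P_2$, then $N(M_\alpha)\lesssim A+B$. If the same bound and its dual hold for $\mathbf I_K$, then $N(I_\alpha)\lesssim A+B$.

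The proof uses good cubes, an idea of Nazarov, Treil and Volberg, for the same purpose as [LS]. In place of random grids we use the one-third trick at two scales; compare [HLP].

*Proof.* Consider the $3^n$ dyadic grids
$$\{2^k([0,1)^n+j+(-1)^ku):k\in\mathbb Z,\ j\in\mathbb Z^n\},\qquad u\in\{0,\tfrac13,\tfrac23\}^n.$$
Call a grid cube $R$ *good* if $5R$ is contained in its ancestor of side $32\ell(R)$.

We claim that every cube $Q$ lies in a good cube of side at most $6\ell(Q)$. Choose $h\in2^{\mathbb Z}$ with $3\ell(Q)<h\le6\ell(Q)$, and work in one coordinate. At scale $h$, the endpoints of the three one-dimensional grids are distinct and $h/3$ apart. So at most one grid has an endpoint of scale $h$ in the closed projection of $Q$. The closed $3h$-neighbourhood of that projection has length less than $32h/3$, so at most one grid has an endpoint of scale $32h$ there. Choosing a remaining grid in each coordinate proves the claim.

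Consequently, for $f\ge0$, the functions $M_\alpha(f\sigma)$ and $I_\alpha(f\sigma)$ are bounded by a constant times the sum over the grids of, respectively,
$$\sup_{R\text{ good}}\frac{1_R}{\ell(R)^s}\int_Rf\,d\sigma,\qquad \sum_{R\text{ good}}\frac{1_R}{\ell(R)^s}\int_Rf\,d\sigma .\tag{2}$$
For $I_\alpha$, apply the claim to $Q(x,3|x-y|)$, or to arbitrarily small cubes if $x=y$.

Fix a grid. By monotone convergence we may restrict (2) to a finite family $\mathcal G$ of good cubes.

Let $S$ be a grid cube, and let $\mathcal W$ consist of the maximal grid cubes $K$ with $5K\subset S$. Every point of such a $3K$ has $\ell^\infty$-distance between $\ell(K)$ and $10\ell(K)$ from $S^c$. Hence the cubes $3K$ have bounded overlap, and $\sum_{\mathcal W}\sigma(3K)\lesssim\sigma(S)$.

Every good $R\subset S$ with $\ell(R)\le\ell(S)/32$ lies in a member of $\mathcal W$. There are boundedly many larger grid cubes in $S$, and (1) applies to each. Since $q\ge p$, we obtain
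$$\Big\|\sup_{R\in\mathcal G,\,R\subset S}\theta(R)1_R\Big\|_{L^q(\omega)}\lesssim(A+B)\sigma(S)^{1/p}.\tag{3}$$
Under the hypothesis on $\mathbf I_K$, we get (3) with a sum in place of the supremum, together with its dual.

The theorem of Lacey, Sawyer and Uriarte-Tuero [LSU] (see also [HHL]) states that, for $\lambda_R\ge0$ and $1<p\le q<\infty$, the norm of $f\mapsto\sum_R\lambda_R1_R\int_Rf\,d\sigma$ is comparable to
$$\sup_S\ \sigma(S)^{-1/p}\Big\|\sum_{R\subset S}\lambda_R\sigma(R)1_R\Big\|_{L^q(\omega)}$$
plus its dual. This settles $I_\alpha$.

For $M_\alpha$ we use Sawyer's linearization. Let $f_R$ be the $\sigma$-average of $f$ on $R$, ignoring $\sigma$-null cubes. The supremum in (2) equals $\sum_{\mathcal G}\theta(R)f_R1_{E_R}$ with disjoint sets $E_R\subset R$. Put $a_R=\theta(R)^q\omega(E_R)$. Applying (3) to the maximal cubes of $\mathcal G$ with $f_R>2^k$ gives
$$\sum_{f_R>2^k}a_R\lesssim(A+B)^q\,\sigma\{M_\sigma f>2^k\}^{q/p},$$
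where $M_\sigma$ is the dyadic maximal operator with respect to $\sigma$. Therefore, by Doob's inequality,
$$\sum_Ra_Rf_R^q\lesssim(A+B)^q\Big(\sum_k2^{kp}\sigma\{M_\sigma f>2^k\}\Big)^{q/p}\lesssim(A+B)^q\|f\|_{L^p(\sigma)}^q.\qquad\square$$

## 3. Two covering lemmas

The first lemma is a Calderón–Zygmund decomposition by doubling cubes with no loss in the doubling constant. Passing to the first doubling dilate of a cube is a standard device of non-homogeneous analysis [To]. Here we arrange that the mass of this dilate is also controlled by that of a smaller concentric cube.

**Lemma 5.** Let $\beta>0$ and $t\ge0$. Put $m(Q)=\sigma(Q)\omega(Q)^t$, with $m=\sigma$ if $t=0$. For every cube $K$ there is a countable family of cubes $S_j\in\mathcal P_\Gamma$ such that:

(i) $0<m(\Gamma S_j)\le\Gamma^\beta m(S_j)$;

(ii) $\sum_j\sigma(S_j)\le C\sigma(3K)$;

(iii) every cube $R\subset K$ that lies in no $S_j$ satisfies $m(R)\le C(\ell(R)/\ell(K))^\beta m(3K)$.

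Here $C=C(n,\Gamma,\beta)$.

*Proof.* We may assume $m(3K)>0$. A *scale* is an element of $\Gamma^{\mathbb Z}$. Let $L$ be the largest scale not exceeding $\ell(K)$, and let $\gamma$ be the smallest scale that is at least $2$. For $x\in K$ and scales $r\le L$, put
$$v_x(r)=r^{-\beta}m(Q(x,r)),\qquad \Lambda=(\gamma/L)^\beta m(3K).$$
These cubes lie in $3K$, so $v_x(r)\le\Lambda$ for $L/\gamma\le r\le L$.

Let $E$ be the set of $x\in K$ such that $v_x(r)>\gamma^\beta\Lambda$ for some scale $r\le L$. Let $r_x$ be the largest such scale. Then $\gamma r_x<L$. By monotonicity of $m$, we have $v_x(r)>\Lambda$ for $r_x\le r\le\gamma r_x$.

Since $v_x(L)\le\Lambda$, there is a smallest scale $\rho_x\in[\gamma r_x,L)$ with
$$v_x(\Gamma\rho_x)\le v_x(\rho_x).$$
The values of $v_x$ increase from $\gamma r_x$ to $\rho_x$. Hence $v_x>\Lambda$ at all scales in $[r_x,\rho_x]$. Also $v_x(\rho_x)\le\gamma^\beta\Lambda$, by maximality of $r_x$.

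Set $S_x=Q(x,\rho_x)$ and $B_x=Q(x,\rho_x/\gamma)\supset Q(x,r_x)$. Then $S_x$ satisfies (i), and $m(S_x)\le\gamma^{2\beta}m(B_x)$. As $\omega(B_x)\le\omega(S_x)$ and $m(S_x)>0$, this gives
$$\sigma(S_x)\le\gamma^{2\beta}\sigma(B_x).\tag{4}$$

We now make a Besicovitch selection. Go through the scales $\rho$ in decreasing order. At each one, repeatedly select a point $x\in E$ with $\rho_x=\rho$ that lies in no previously selected cube $B_{x_j}$. Each stage is finite, since its points are separated.

The selected cubes $B_{x_j}$ have overlap at most $2^n$. Indeed, suppose that two of them contain $z$, and that $x_j-z$ and $x_k-z$ have the same set of positive coordinates. Then the later centre lies in the earlier cube, which is impossible. With $S_j=S_{x_j}$, property (ii) follows from (4).

Every $x\in E$ lies in some $B_{x_j}$ with $\rho_{x_j}\ge\rho_x$. Therefore
$$Q(x,r_x)\subset B_x\subset2B_{x_j}\subset S_j.\tag{5}$$

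Let $R$ be as in (iii). If $\ell(R)>L$, the bound is trivial. Otherwise let $x$ be its centre, and let $r$ be the smallest scale that is at least $\ell(R)$. If $v_x(r)>\gamma^\beta\Lambda$, then (5) would put $R$ inside some $S_j$. So $m(R)\le\gamma^\beta\Lambda r^\beta$, which is (iii). $\square$

The second lemma handles side lengths unrelated to $\Gamma$.

**Lemma 6.** Let $D>\Gamma^n$ and $K\in\mathcal P_2$. There is a countable family of cubes $S_j\in\mathcal Q_\sigma(D)\cap\mathcal P_2$ such that
$$\sum_j\sigma(S_j)+\sum_{\substack{R\in\mathcal D(K)\\ R\text{ in no }S_j}}\sigma(R)\lesssim\sigma(3K).$$

*Proof.* Put $c=1+2\Gamma$. Choose $\eta=2^{-\nu}$ so small that $c\eta<1$ and
$$\kappa:=\frac{\Gamma^n}{D(1-c\eta)^n}<1.$$
Let $r_k=\eta^k\ell(K)$, and let $\mathcal U_1$ consist of all cubes of $\mathcal D(K)$ of side $r_1$.

Given $\mathcal U_k$, divide its members into dyadic cubes of side $r_{k+1}$. If such a cube lies in a member of $\mathcal Q_\sigma(D)$ of side $r_k$, select one such member and discard the cube. The cubes not discarded form $\mathcal U_{k+1}$. Put $F_k=\bigcup_{R\in\mathcal U_k}cR\subset3K$.

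Let $X$ be the set of $x$ for which $Q(x,r_k)$ contains a member of $\mathcal U_{k+1}$. For $x\in X$, the cube $Q(x,r_k)$ is not in $\mathcal Q_\sigma(D)$. It meets a member of $\mathcal U_k$, so $Q(x,\Gamma r_k)\subset F_k$.

If $R\in\mathcal U_{k+1}$, the points $x$ with $Q(x,r_k)\supset cR$ form a subset of $X$ of measure $(1-c\eta)^nr_k^n$. By Fubini's theorem,
$$(1-c\eta)^nr_k^n\,\sigma(F_{k+1})\le\int_X\sigma(Q(x,r_k))\,dx\le\frac1D\int_X\sigma(Q(x,\Gamma r_k))\,dx\le\frac{\Gamma^nr_k^n}{D}\sigma(F_k).$$
Thus $\sigma(F_{k+1})\le\kappa\sigma(F_k)$, and $\sum_k\sigma(F_k)\lesssim\sigma(3K)$.

Let the $S_j$ be all the selected cubes. Those of side $r_k$ lie in $F_k$ and have overlap at most $(2/\eta)^n$. This bounds the first sum.

A cube in the second sum with $r_{k+1}<\ell(R)\le r_k$, where $k\ge1$, lies in a member of $\mathcal U_k$. Hence the second sum is at most $\nu\big(\sigma(K)+\sum_k\sigma(F_k)\big)$. $\square$

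## 4. Proofs of Theorem 1(a), (b) and Theorem 2

We verify the hypothesis of Proposition 4. Fix $K\in\mathcal P_2$. In each case, one of the covering lemmas will supply cubes $S_j$ in the relevant test family, with $\sum\sigma(S_j)\lesssim\sigma(3K)$. Write $\mathfrak T$ for the testing constant of that family. Call $R\in\mathcal D(K)$ *covered* if it lies in some $S_j$, and *light* otherwise.

The maximal covered cubes $P$ are disjoint. Assign to each an $S_j$ containing it. On $P$ we have
$$\mathbf M_P\le M_\alpha(1_{S_j}\sigma),\qquad \mathbf I_P\lesssim I_\alpha(1_{S_j}\sigma),$$
the latter because $\sum_{R\in\mathcal D(P),\,R\ni x,y}\ell(R)^{-s}\lesssim|x-y|^{-s}$. So the contribution of the covered cubes to $\mathbf M_K$ or $\mathbf I_K$ has $L^q(\omega)$ norm at most
$$C\,\mathfrak T\Big(\sum_j\sigma(S_j)^{q/p}\Big)^{1/q}\lesssim\mathfrak T\,\sigma(3K)^{1/p}.$$
It remains to bound the contribution of the light cubes by $CA\sigma(3K)^{1/p}$.

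**Theorem 1(a).** Use Lemma 5 with $t=0$ and $\beta=n$. The cubes $S_j$ lie in $\mathcal Q_\sigma(\Gamma^n)\cap\mathcal P_\Gamma$. Light cubes satisfy $\theta(R)\lesssim\theta(3K)$, so (1) for $3K$ gives the bound.

**Theorem 1(b).** Use Lemma 6. By (1),
$$\sum_{R\text{ light}}\theta(R)^p\omega(R)\le A^p\sum_{R\text{ light}}\sigma(R)\lesssim A^p\sigma(3K).$$

**Theorem 2.** Write $D=\Gamma^\beta$. Choose $\beta_0\in(s,\beta)$ if $p=q$, and $\beta_0\in(0,\beta)$ if $p<q$. Use Lemma 5 with
$$t=\frac{\beta-\beta_0}{sq+1}.$$
Both ratios $\sigma(\Gamma S_j)/\sigma(S_j)$ and $\omega(\Gamma S_j)/\omega(S_j)$ are at least $1$. Hence (i) gives $S_j\in\mathcal Q_\sigma(D)\cap\mathcal Q_\omega(D^{1/t})$.

Fix $h=2^{-k}$ with $k\ge0$, and consider the light cubes of side $h\ell(K)$. By (iii), each satisfies
$$\omega(R)\le h^{sq+1}\omega(3K)\qquad\text{or}\qquad\sigma(R)\lesssim h^{\beta_0}\sigma(3K).$$
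We estimate $\sum\theta(R)^q\omega(R)$ over each type.

- For the first type, $\sum\sigma(R)^q\le\sigma(3K)^q$ gives the bound $Ch\,\theta(3K)^q\omega(3K)$.
- For the second type with $p=q$, we get $Ch^{q(\beta_0-s)}\theta(3K)^q\omega(3K)$.
- For the second type with $p<q$, (1) gives $A^q\sum\sigma(R)^{q/p}\lesssim h^{\beta_0(q/p-1)}A^q\sigma(3K)^{q/p}$.

By (1), this generation therefore contributes at most $Ch^{\epsilon}A\sigma(3K)^{1/p}$ in $L^q(\omega)$ norm, for a fixed $\epsilon>0$. Summing over $k$ handles both $\mathbf M_K$ and $\mathbf I_K$. For $I_\alpha$, apply the same argument to the dual, and let $D'$ be the larger of the two values of $D^{1/t}$. $\square$

## 5. Sharpness: proof of Theorem 1(c)

We combine two classical devices: Riesz products with small coefficients, as in Beurling and Ahlfors [BA], and the weight $(M\sigma)^{1-p}$. For $0<a\le1/2$, let
$$w_N(x)=\prod_{k=0}^{N-1}\big(1+a\cos(2\pi4^kx)\big).$$
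This function is positive and $1$-periodic, with mean $1$.

Let $I\subset J$ be intervals with $|J|=\Gamma|I|$. Fix $L>1$, and let $\nu\ge0$ be the least integer with $4^\nu|I|\ge L$. Write $w_N=fg$, where $f$ contains the factors with $k<\nu$.

The function $g$ is $4^{-\nu}$-periodic with mean $1$. So its averages on $I$ and $J$ lie in $[1-1/L,1+1/L]$. If $\nu=0$, then $f=1$. Otherwise $4^\nu|I|<4L$ and $|(\log f)'|\le5a4^\nu$, so $\log f$ oscillates by at most $20a\Gamma L$ on $J$. In both cases,
$$\langle w_N\rangle_J\ge\vartheta\langle w_N\rangle_I,\qquad \vartheta=e^{-20a\Gamma L}\,\frac{L-1}{L+1}.\tag{6}$$
Choose $L$ large and then $a$ small, so that $\vartheta\Gamma^n>D$.

By the ergodic theorem for $x\mapsto4x \bmod 1$,
$$\frac1N\log w_N\to\int_0^1\log(1+a\cos2\pi x)\,dx<0\quad\text{a.e.}$$
Thus $w_N\to0$ a.e., while $\int_0^1w_N=1$. The sequence is not uniformly integrable, so $\int_0^1w_N\log^+w_N$ is unbounded.

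Stein's inequality [St] gives $\int_0^1w\log^+w\lesssim\int_0^1Mw$ for $w\ge0$ of mean $1$ on $[0,1]$. Choose $N_j$ with $\int_0^1Mw_{N_j}\ge4^j$, and set
$$u=\sum_{j\ge1}2^{-j}w_{N_j}.$$
Then $u$ is positive and periodic, has mean $1$, satisfies (6), and has $\int_0^1Mu=\infty$.

On $\mathbb R^n$, take $d\sigma=u(x_1)\,dx$ and $d\omega=(M\sigma)^{1-p}\,dx$. By (6), $\sigma(P)>D\sigma(Q)$ whenever $P\supset Q$ and $\ell(P)=\Gamma\ell(Q)$. For larger $P$, pass to an intermediate cube. Since $M\sigma\ge\langle\sigma\rangle_Q$ on $Q$, we have $A\le1$.

Let $Q_0=[-1,2)^n$ and $x\in[0,1)^n$. Cubes containing $x$ with side at most $1$ lie in $Q_0$. On larger cubes the average of $\sigma$ is at most $2$, while $M(1_{Q_0}\sigma)(x)\ge1$. Hence
$$1\le M\sigma(x)\le2M(1_{Q_0}\sigma)(x).$$
In particular, the density of $\omega$ is bounded and a.e. positive. Since $M\sigma(x)=Mu(x_1)$,
$$\int M(1_{Q_0}\sigma)^p\,d\omega\ge2^{-p}\int_{[0,1)^n}M\sigma\,dx=\infty.\qquad\square$$

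**Remark.** Let $p=q$, let $\alpha$ be an integer, and let $D<\Gamma^s$. Placing the $s$-dimensional example on $\mathbb R^s\times\{0\}$ shows that the conclusion of Theorem 2 fails for $M_\alpha$. For $I_\alpha$, take both measures to be Lebesgue measure on that plane. In each case $A\le1$, the operator is unbounded, and no cube of positive mass is tested.

## 6. The Hilbert transform

We use two published results for the positive part of Theorem 3.

* **The two weight theorem** [LSSU, L1]. If $\sigma,\omega$ have no common point mass, then $N(H)$ is comparable to $\mathcal A$ plus the two testing constants over all intervals.
* **Sparse domination** [L2], together with its classical counterpart for $M$. Let $H^\sharp$ be the maximally truncated Hilbert transform, and let $g\ge0$ be bounded with compact support. Then $H^\sharp g+Mg$ is a.e. at most a constant times a sum of boundedly many functions $\sum_{S\in\mathcal S}\langle g\rangle_S1_S$. Each $\mathcal S$ lies in a dyadic grid and satisfies $\sum_{S'\in\mathcal S,\,S'\subset S}|S'|\lesssim|S|$ for $S\in\mathcal S$.

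Assume $\mathcal A<\infty$. Fix one truncation, with parameters $\varepsilon<\varepsilon'$, and denote it by $H$. Put
$$\tau(I)=\|1_IH(1_I\sigma)\|_{L^2(\omega)}.$$
Let $\mathfrak t$ be the least constant in $\tau(I)\le\mathfrak t\,\sigma(I)^{1/2}$ over all intervals. Half-open intervals suffice, by dominated convergence. Let $\mathfrak t_0\le\mathfrak t$ be the corresponding constant over $\mathcal Q_\sigma(\Gamma)$.

The kernel is bounded by $\varepsilon^{-1}1_{\{|x-y|<\varepsilon'\}}$. Tiling the line by intervals of length $\varepsilon'$ shows that $\mathfrak t\lesssim\mathcal A\varepsilon'/\varepsilon<\infty$. By the two weight theorem and symmetry, it suffices to prove, uniformly in the truncation,
$$\mathfrak t\lesssim\mathfrak t_0+\mathcal A.\tag{7}$$

We will cut each interval into pieces so that a fixed fraction of its mass lies in pieces controlled by $\mathfrak t_0$, while the interactions between different pieces are controlled by $\mathcal A$.

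### 6.1. Interactions between pieces

We first prove a standard consequence of Hardy's inequality. For $e\in\mathbb R$ and Borel sets $E$,
$$\int\Big(\int_E\frac{d\sigma(y)}{|x-e|+|y-e|}\Big)^2d\omega(x)\lesssim\mathcal A^2\sigma(E).\tag{8}$$
Take $e=0$ and expand the square. By symmetry it suffices to show, for $r\ge0$, that
$$\int_{|y|\le r}\int\frac{d\omega(x)\,d\sigma(y)}{(|x|+|y|)(|x|+r)}\lesssim\mathcal A^2.$$
For $r>0$, the part with $|x|>r$ is at most $\sigma([-r,r])\int_{|x|>r}x^{-2}d\omega\lesssim\mathcal A^2$. In the remaining part, the region where $\max(|x|,|y|)\approx2^{-k}r$ contributes $\lesssim2^{-k}\mathcal A^2$, and the origin has product measure zero. The case $r=0$ follows by monotone convergence.

Applied at common endpoints, (8) bounds the interactions between adjacent pieces of a partition of $I$. Their total $L^2(\omega)$ norm is at most $C\mathcal A\sigma(I)^{1/2}$.

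Call a finite partition $\mathcal J$ of $I$ into intervals *regular* if adjacent members have comparable lengths and $\langle\sigma\rangle_J\lesssim\langle\sigma\rangle_I$ for all $J\in\mathcal J$. The constants here may depend only on $\Gamma$.

**Lemma 7.** For a regular partition,
$$\tau(I)\le\Big(\sum_{J\in\mathcal J}\tau(J)^2\Big)^{1/2}+C\mathcal A\sigma(I)^{1/2}.$$

*Proof.* Let $J^*$ be the union of $J$ and its neighbours. By the preceding remark, it suffices to bound
$$F=\sum_J1_J\,H(1_{I\setminus J^*}\sigma)$$
in $L^2(\omega)$. Let $\lambda=\langle\sigma\rangle_I$, let $c_J$ be the centre of $J$, and put
$$g=\sum_J\langle\sigma\rangle_J1_J\lesssim\lambda,\qquad w=\sum_J\langle\omega\rangle_J1_J,$$
$$\varphi_J(x)=\Big(1+\frac{|x-c_J|}{|J|}\Big)^{-2},\qquad \Phi=\sum_J\langle\sigma\rangle_J\varphi_J .$$
We claim that for $x,x'\in J$,
$$|F(x)|\lesssim H^\sharp g(x')+Mg(x')+\Phi(x).\tag{9}$$

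For a member $J'\not\subset J^*$, regularity gives $\Delta:=\operatorname{dist}(J,J')\gtrsim|J|+|J'|$. Compare $H(1_{J'}\sigma)(x)$ with $H(1_{J'}g)(x')$; the two measures have the same mass.

If the truncation factor is constant on $J\times J'$, the difference is $\lesssim\sigma(J')(|J|+|J'|)/\Delta^2$. The terms with $|J|$ sum to at most $CMg(x')$, and those with $|J'|$ sum to at most $C\Phi(x)$.

For all other $J'$ we have $\Delta\approx\varepsilon$ or $\Delta\approx\varepsilon'$. The size bound on the kernel makes their total contribution $\lesssim Mg(x')$.

Finally, $|H(1_{I\setminus J^*}g)(x')|\lesssim H^\sharp g(x')+Mg(x')$, because $|J^*|\lesssim|J|$ and $\operatorname{dist}(x',I\setminus J^*)\gtrsim|J|$. This proves (9).

Square (9), average over $x'\in J$, and integrate in $x$ against $\omega$. This gives
$$\int F^2d\omega\lesssim\int(H^\sharp g+Mg)^2w\,dx+\int\Phi^2d\omega.\tag{10}$$

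*The first term.* Every interval $S$ satisfies $\langle g\rangle_S\langle w\rangle_S\lesssim\mathcal A^2$. To see this, we may assume $S\subset I$. If $S$ meets at most two members of $\mathcal J$, compare with the averages of $\sigma,\omega$ on some $J^*$. Otherwise compare with the averages on the union of the members meeting $S$, which has length $\lesssim|S|$.

Apply sparse domination. The intervals longer than $I$ contribute at most $C\lambda$ pointwise, and $\lambda^2\omega(I)\lesssim\mathcal A^2\sigma(I)$. The other relevant intervals lie in $3I$. Summing over these,
$$\int\Big(\sum_S\langle g\rangle_S1_S\Big)^2w\le2\sum_S\langle g\rangle_S\sum_{S'\subset S}\langle g\rangle_{S'}\langle w\rangle_{S'}|S'|\lesssim\mathcal A^2\lambda\sum_S|S|\lesssim\mathcal A^2\sigma(I).$$

*The second term.* Every $x$ is at distance at least $|c_J-c_{J'}|/2$ from one of $c_J,c_{J'}$. Hence
$$\varphi_J\varphi_{J'}\le4\varphi_{J'}(c_J)\,\varphi_J+4\varphi_J(c_{J'})\,\varphi_{J'} .$$
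Also $\langle\sigma\rangle_J\int\varphi_J\,d\omega\lesssim\mathcal A^2|J|$, and $\Phi(c_J)\le4\Phi(x)$ for $x\in J$. Therefore
$$\int\Phi^2d\omega\lesssim\mathcal A^2\sum_J|J|\Phi(c_J)\lesssim\mathcal A^2\int\Phi\,dx=2\mathcal A^2\sigma(I).$$
Together with (10), this proves the lemma. $\square$

### 6.2. A regular partition with many doubling intervals

**Lemma 8.** Every interval $I$ has a regular partition in which the members that belong to $\mathcal Q_\sigma(\Gamma)$ or have length at most $\varepsilon$ carry $\sigma$-mass at least $c\,\sigma(\frac13I)$. Here $c=c(\Gamma)\in(0,1)$.

*Proof.* We may assume $\lambda=\langle\sigma\rangle_I>0$. Put $I_0=\frac13I$ and $r_k=\Gamma^{-k}|I|/3$. Fix $\nu\ge1$ with $\delta:=r_\nu\le\varepsilon$.

For $z\in I_0$, let $\rho(z)$ be the largest of $r_0,\dots,r_\nu$ for which $\sigma(Q(z,r_k))>3\lambda r_k$. If there is none, put $\rho(z)=\delta$. Note that $\rho(z)<r_0$. Let $S_z=Q(z,\rho(z))$. By maximality,
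$$\sigma(I\cap Q(z,r))\le3\Gamma\lambda r\qquad(r\ge\rho(z)).\tag{11}$$
If $\rho(z)>\delta$, then also
$$\sigma(\Gamma S_z)\le3\lambda\Gamma|S_z|<\Gamma\sigma(S_z).\tag{12}$$

Define the $1$-Lipschitz function
$$d(x)=\max\Big\{\operatorname{dist}(x,I_0),\ \sup_{z\in I_0}\big(\rho(z)-|x-z|\big)\Big\}.$$
We have $\delta/2\le d\le|I|/3$ on $I$, and $d\ge\rho$ on $I_0$. For $x\in I$, take $z\in I_0$ with $|x-z|\le2d(x)$. Then $\rho(z)\le3d(x)$, so (11) gives
$$\sigma(I\cap[x-r,x+r])\lesssim\lambda r\qquad(r\ge d(x)).\tag{13}$$

Let $U=\{x\in I_0:d(x)>\delta\}$. For $x\in U$, choose $z\in I_0$ with
$$\rho(z)-|x-z|>\max\{\delta,\ d(x)/2\}.$$
Then $\rho(z)>\delta$, $x\in2S_z$, and $\rho(z)\le d(z)\le d(x)+|x-z|\le2\rho(z)$.

Apply the Vitali selection to these intervals $2S_z$, longest first. We get finitely many intervals $S_j$ such that the $2S_j$ are disjoint subsets of $I$ and $U\subset\bigcup6S_j$. By (11) and (12), each $S_j$ belongs to $\mathcal Q_\sigma(\Gamma)$, and
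$$\sigma(U)\lesssim\lambda\sum_j|S_j|\le\sum_j\sigma(S_j).\tag{14}$$
On the closure of $S_j$ we have $\frac12|S_j|\le d\le\frac52|S_j|$.

A component $G$ of $I\setminus\bigcup S_j$ adjacent to $S_j$ has $|G|\ge|S_j|/2$. Hence $d\le6|G|$ on $G$. This bound also holds for $G=I$ if no interval was selected.

Bisect each $G$ repeatedly, stopping at an interval $J$ as soon as $|J|\le\inf_Jd$. The process terminates because $d\ge\delta/2$. Each resulting $J$ satisfies $|J|\le d\le6|J|$ on $J$: either $J=G$, or its parent failed the stopping condition.

These intervals and the $S_j$ partition $I$, and $d$ is comparable on each member to its length. By continuity of $d$ and (13), the partition is regular.

Each point of $I_0\setminus U$ lies in some $S_j$ or in a member of length at most $\delta\le\varepsilon$. Together with (14), this gives the mass bound. $\square$

### 6.3. Proof of (7)

If $|J|\le\varepsilon$, then $\tau(J)=0$. Lemmas 7 and 8 therefore give, for every interval $K$,
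$$\tau(K)\le\Big(\mathfrak t^2\sigma(K)-c(\mathfrak t^2-\mathfrak t_0^2)\,\sigma(\tfrac13K)\Big)^{1/2}+C\mathcal A\sigma(K)^{1/2}.\tag{15}$$

Let $I=[a,b)$ and $\psi(u)=a+|I|/(1+e^{-u/10})$. Then $|(\log\psi')'|\le1/10$ and $\psi'(u)\approx\operatorname{dist}(\psi(u),\partial I)$. For each $h\in\{0,\frac15,\dots,\frac45\}$, the intervals
$$K_j=[\psi(j+h),\psi(j+h+1)),\qquad j\in\mathbb Z,$$
partition $(a,b)$. Since $\frac25e^{-1/10}>\frac13$ and $\frac35e^{1/10}<\frac23$,
$$\psi\big([j+h+\tfrac25,\ j+h+\tfrac35]\big)\subset\tfrac13K_j .$$
So we can choose $h$ with $\sum_j\sigma(\frac13K_j)\ge\frac15\sigma((a,b))$.

Suppose that $x,y\in I$ lie neither in the same $K_j$ nor in adjacent ones; this includes the case where one of them is $a$. Then $|x-y|\gtrsim\operatorname{dist}(x,\partial I)$. Hence $|x-y|\gtrsim|x-e|+|y-e|$, where $e$ is the endpoint of $I$ nearest to $x$. Applying (8) at $a$, at $b$, and at the common endpoints of adjacent $K_j$ gives
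$$\tau(I)\le\Big(\sum_j\tau(K_j)^2\Big)^{1/2}+C\mathcal A\sigma(I)^{1/2}.$$

Insert (15), use Minkowski's inequality in $\ell^2$, and take the supremum over $I$. With $c'=c/5$, we get
$$\mathfrak t\le\big((1-c')\mathfrak t^2+c'\mathfrak t_0^2\big)^{1/2}+C\mathcal A\le\sqrt{1-c'}\,\mathfrak t+\mathfrak t_0+C\mathcal A .$$
Since $\mathfrak t<\infty$, this proves (7).

### 6.4. Failure for $D<\Gamma$

Call a weight *$\delta$-smooth* if its masses on any two adjacent intervals of equal length have ratio at most $1+\delta$. Kakaroumpas and Treil [KT], building on Nazarov's work, proved the following. For every $\delta>0$ there are $A_2$ weights $w$, with arbitrarily large characteristic $[w]_{A_2}$, such that $w$ and $w^{-1}$ are $\delta$-smooth and $\|H\|_{L^2(w)\to L^2(w)}\gtrsim[w]_{A_2}$. Here $H$ is untruncated.

Let $\mu$ be $\delta$-smooth. Cut an interval $I$ into $k$ equal pieces and continue this tiling. The interval $\Gamma I$ contains between $\Gamma k-2$ and $\Gamma k$ of the tiles, so
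$$\mu(\Gamma I)\ge(\Gamma-2/k)(1+\delta)^{-\Gamma k}\mu(I).$$
Choose $k$ large and then $\delta\le1$ small, so that this factor exceeds $D$. Then $\mathcal Q_\mu(D)$ is empty. Moreover $\mu(2I)\le3\mu(I)$, which gives $P(\mu,I)\lesssim\langle\mu\rangle_I$.

Take $\omega=w\,dx$ and $\sigma=w^{-1}dx$. Both restricted testing constants vanish, and $\mathcal A\lesssim[w]_{A_2}^{1/2}$. By Fatou's lemma, however, $N(H)\gtrsim[w]_{A_2}$. Letting $[w]_{A_2}\to\infty$ completes the proof of Theorem 3. $\square$
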